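\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\Y}{{\rm Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\wt}{\widetilde}
\newcommand{\hf}{\tfrac12}
\newcommand{\tp}{{\rm top}}
\newcommand{\bt}{{\rm bot}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
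\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Odd reflections and tensor products for the Yangian\\
of the universal central extension of $\psl(2|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Yangian of the universal central extension of $\psl(2|2)$ with no
constraints on its central elements. A matrix version of the Yangian odd reflections
shows that its finite-dimensional irreducible representations are governed by the
nonabelian group of rational $2\times 2$ matrix functions. They are parameterized by such a
function together with two polynomials, and the functions multiply under tensor products.
We prove that all these representations are subquotients of tensor products of
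four-dimensional modules, and we find an irreducibility criterion for such products.
The criterion does not reduce to pairs of factors.
\end{abstract}

\section{Introduction}\label{sec:int}

Among the basic classical Lie superalgebras, $\psl(2|2)$ is the only one whose universal
central extension $\g=\psl(2|2)\oplus\CC^3$ has a three-dimensional center \cite{ik}.
The associated {\em Yangian} $\Y(\g)$ was found by Beisert~\cite{b:ys} as a symmetry
of the scattering matrix in the planar AdS/CFT correspondence and of the $R$-matrix of the
Hubbard model. A Drinfeld-type presentation with three odd simple roots was proposed by Spill and
Torrielli~\cite{st}. Matsumoto~\cite{mat} later gave a presentation for the
distinguished Dynkin diagram and proved that it defines a Hopf superalgebra.
In the physical applications the central elements are tied to an additional group-like element,
so that an $R$-matrix can exist; this leads to the deformed $\gl(2|2)$ Yangian of Beisert and
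de Leeuw~\cite{bl}. We will be concerned with the whole Hopf superalgebra of \cite{mat},
where the central elements are unconstrained.

The finite-dimensional irreducible representations of $\g$ itself were described by
Beisert~\cite{b:ab} and by Matsumoto and Molev~\cite{mm}. For the Yangian, some
particular families have been studied: the four-dimensional modules \cite{b:ys}, \cite{st}, the bound state
modules \cite{alt:ub} and certain long modules \cite{alt:lr}.
The classification theorem of Zhang~\cite{zh} for $\Y(\gl_{m|n})$ and the recent
irreducibility criterion of Futorny, Li and Zhang~\cite{flz} for tensor products of covariant
evaluation modules bear only on the representations of $\Y(\g)$ where two of its three central
series vanish. The classification for the orthosymplectic Yangians, conjectured in \cite{mr}, \cite{m:d}
and completed by Huang and Lu~\cite{hl}, does not include this algebra either.
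The difficulty is that those two central series are iterated commutators of the raising and of the lowering
generators. As a result, a typical finite-dimensional module has
no highest vector in the usual sense.

We will describe all finite-dimensional irreducible representations of $\Y(\g)$
and the way they arise in tensor products. They correspond bijectively to
the triples $(H,P_1,P_3)$, where $H(u)$ is a rational $2\times2$ matrix function with
$H(\infty)=1$, and $P_1(u)$, $P_3(u)$ are monic polynomials such that
\[
\frac{A_H(u)}{B_H(u+1)}=\frac{P_1(u+1)\,P_3(u+1)}{P_1(u)\,P_3(u)}.
\]
Here $A_H(u)$ and $B_H(u)$ are the polynomials of zeros and poles of the matrix
(Theorem~\ref{thm:class}). The four-dimensional modules correspond to the matrices
$1+\Pi\,(u-b)^{-1}$, where $\Pi$ is an idempotent of rank one. We show that every finite-dimensional irreducible
representation is a subquotient of a tensor product of such modules (Theorem~\ref{thm:gen}),
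and that the irreducibility of this tensor product is decided by the product
of the matrices (Theorem~\ref{thm:crit}). Two consequences set $\Y(\g)$ apart from the familiar Yangians.
The binary property of tensor products, known from the work of Nazarov and Tarasov~\cite{nt}
and Hernandez~\cite{h}, fails for $\Y(\g)$. Moreover, its Grothendieck ring contains a free associative
algebra on two generators. In particular, the tensor category has no braiding, even a generic one,
and it cannot be obtained from that of $\Y(\gl_{2|2})$ by a twist.

Our main tool is an extension of the {\em odd reflections} introduced by Molev~\cite{m:or}
for $\Y(\gl_{m|n})$; see also Lu~\cite{l:no}. In that construction one cancels the common
roots of two components of the highest weight, applies the longest nonzero product of odd lowering
operators to the highest vector, and calculates the new eigenvalues.
In our situation the odd roots have multiplicity two and the central elements couple the two copies.
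The ratio of the components is then replaced by a $2\times 2$ matrix, and its reduced denominator
by the pole polynomial of the matrix (Proposition~\ref{prop:odd}).
The pole polynomial and the product rule of Proposition~\ref{prop:prod} are familiar in
linear systems theory \cite{k}, \cite{r}. The passage from odd reflections to finite-dimensionality follows
the pattern known for Lie superalgebras~\cite{s}, and the proof of Lemma~\ref{lem:cyc}
adapts the cyclicity argument of Chari~\cite{c}.

We rely on two published results, both recalled in Section~\ref{sec:db}: the existence of
the Hopf structure on $\Y(\g)$ and the classification theorem for $\Y(\sll_2)$.
We also need the Poincar\'e--Birkhoff--Witt theorem for $\Y(\g)$. It was announced in \cite{mat}, and we
include a proof.

\section{Definition and basic properties of the Yangian}\label{sec:db}

Square brackets will denote super-commutators, and the index $j$ will always take the values $1$ and $3$.
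We identify modules which differ by a change of parity. Set
\[
[a_{ik}]=\begin{bmatrix}2&-1&0\\-1&0&1\\0&1&-2\end{bmatrix}.
\]
As in \cite{mat}, the {\em Yangian} $\Y=\Y(\g)$ is the superalgebra over $\CC$ with generators
$h_{i,r}$, $x^\pm_{i,r}$ and $p^\pm_r$, where $i=1,2,3$ and $r\geqslant0$. The generators $x^\pm_{2,r}$ are odd,
the others are even, the $p^\pm_r$ are central, and
\begin{gather}
[h_{i,r},h_{k,s}]=0,\qquad [x^+_{i,r},x^-_{k,s}]=\de_{ik}\,h_{i,r+s},\qquad
[h_{i,0},x^\pm_{k,s}]=\pm a_{ik}\,x^\pm_{k,s},\label{r1}\\
[h_{i,r+1},x^\pm_{k,s}]-[h_{i,r},x^\pm_{k,s+1}]
=\pm\hf a_{ik}\,(h_{i,r}\,x^\pm_{k,s}+x^\pm_{k,s}\,h_{i,r}),\label{r2}\\
[x^\pm_{i,r+1},x^\pm_{k,s}]-[x^\pm_{i,r},x^\pm_{k,s+1}]
=\pm\hf a_{ik}\,(x^\pm_{i,r}\,x^\pm_{k,s}+x^\pm_{k,s}\,x^\pm_{i,r}),\label{r3}\\
[x^\pm_{1,r},x^\pm_{3,s}]=[x^\pm_{2,r},x^\pm_{2,s}]=0,\label{r4}\\
\big[x^\pm_{j,r},[x^\pm_{j,s},x^\pm_{2,m}]\big]+\big[x^\pm_{j,s},[x^\pm_{j,r},x^\pm_{2,m}]\big]=0,\label{r5}\\
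\big[[x^\pm_{1,r},x^\pm_{2,0}],[x^\pm_{3,s},x^\pm_{2,0}]\big]=p^\pm_{r+s}.\label{r6}
\end{gather}
We will use the series
\[
h_i(u)=1+\sum_{r\geqslant0}h_{i,r}\,u^{-r-1},\qquad x^\pm_i(u)=\sum_{r\geqslant0}x^\pm_{i,r}\,u^{-r-1},\qquad
p^\pm(u)=\sum_{r\geqslant0}p^\pm_r\,u^{-r-1}.
\]
If $t$ denotes the shift $s\mapsto s+1$ of the second subscript of $x^\pm_{k,s}$, then
\eqref{r2} and the last relation in \eqref{r1} are equivalent to
\begin{equation}\label{conj}
h_i(u)\,x^\pm_{k,s}\,h_i(u)^{-1}=\frac{u-t\pm a_{ik}/2}{u-t\mp a_{ik}/2}\;x^\pm_{k,s}.
\end{equation}

The generators with $i=1$ satisfy the relations of $\Y(\sll_2)$. So do the coefficients of
$h_3(-u)$, $-x_3^+(-u)$ and $x_3^-(-u)$. By the theorem of Tarasov~\cite{t} and Drinfeld~\cite{d},
an irreducible highest weight module over the first or the second of these algebras is finite-dimensional if and only
if the eigenvalue of $h_j(u)$ on the highest vector has the respective form
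\begin{equation}\label{sl2}
\frac{P_1(u+1)}{P_1(u)}\qquad\text{or}\qquad\frac{P_3(u-1)}{P_3(u)}
\end{equation}
for a monic polynomial $P_j(u)$. This polynomial is unique.

Put $y^\pm_{j,r}=[x^\pm_{j,r},x^\pm_{2,0}]$ and $z^\pm_r=[x^\pm_{1,r},y^\pm_{3,0}]$.
These elements together with the generators will be called the {\em root elements}; there are
seventeen of them for each $r$. By the {\em weight} of a vector we mean the pair of eigenvalues of
$h_{1,0}$ and $-h_{3,0}$. The adjoint action makes $\Y=\bigoplus_\nu\Y_\nu$ a $\ZZ^2$-graded algebra.
The elements $h_{i,r}$ and $p^\pm_r$ have weight zero, and the remaining weights are
\[
\begin{array}{cccccc}
x^\pm_{1,r}&x^\pm_{3,r}&x^\pm_{2,r}&z^\pm_r&y^\pm_{1,r}&y^\pm_{3,r}\\[0.3em]
\pm(2,0)&\pm(0,2)&\mp(1,1)&\pm(1,1)&\pm(1,-1)&\mp(1,-1).
\end{array}
\]
We filter $\Y$ by giving degree $r$ to the generators with the subscript $r$.

The elements $\wt h_i=h_{i,1}-\hf h_{i,0}^2$ satisfy
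\begin{equation}\label{shift}
[\wt h_i,x^\pm_{k,r}]=\pm a_{ik}\,x^\pm_{k,r+1}.
\end{equation}
Set $T=\wt h_2$. Starting from $T$ and the generators of degree zero and taking commutators,
we obtain $x^\pm_{j,r}$ and $h_{j,r}$, then $x^\pm_{2,r}$ with the use of $\wt h_1$, and then all root elements.
By \cite[Main Theorem and Sec.~3.2]{mat}, $\Y$ is a Hopf superalgebra in which the
generators of degree zero are primitive and
\begin{equation}\label{DeT}
\De(T)=T\ot1+1\ot T+x^-_{1,0}\ot x^+_{1,0}-x^-_{3,0}\ot x^+_{3,0}
-y^-_{1,0}\ot y^+_{1,0}-y^-_{3,0}\ot y^+_{3,0}-p^-_0\ot p^+_0.
\end{equation}
It follows that every root element $X_r$ of degree $r$ satisfies
\begin{equation}\label{prim}
\De(X_r)=X_r\ot1+1\ot X_r+\text{terms of total degree less than $r$}.
\end{equation}

We now write down the four-dimensional modules in this presentation; cf. \cite{b:ys}, \cite{st}.
Let $w,\al,\be,\ga,\de\in\CC$ with $\be\de-\al\ga=1$. On the space with even basis vectors $e_1,e_2$ and
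odd basis vectors $e_3,e_4$ set
\begin{equation}\label{four}
\begin{gathered}
x^+_{1,r}=w^re_{12},\qquad x^-_{1,r}=w^re_{21},\qquad x^+_{3,r}=w^re_{34},\qquad x^-_{3,r}=-w^re_{43},\\
x^+_{2,r}=\al\,(w-\hf)^re_{41}+\be\,(w+\hf)^re_{23},\qquad
x^-_{2,r}=\ga\,(w-\hf)^re_{14}+\de\,(w+\hf)^re_{32},
\end{gathered}
\end{equation}
together with $p^+_r=\al\be\,w^r$, $p^-_r=-\ga\de\,w^r$ and, writing $v=u-w$,
\begin{gather*}
h_1(u)=\diag\big(\tfrac{v+1}{v},\tfrac{v-1}{v},1,1\big),\qquad
h_3(u)=\diag\big(1,1,\tfrac{v-1}{v},\tfrac{v+1}{v}\big),\\
h_2(u)=(v+\al\ga+\hf)\,\diag\big(\tfrac1{v+1/2},\tfrac1{v-1/2},\tfrac1{v-1/2},\tfrac1{v+1/2}\big).
\end{gather*}
The weights of $e_1,\dots,e_4$ are $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$. We have
$y^\pm_{j,r}=w^ry^\pm_{j,0}$, where
\begin{equation}\label{foury}
y^+_{1,0}=\be e_{13}-\al e_{42},\quad y^+_{3,0}=\al e_{31}-\be e_{24},\quad
y^-_{1,0}=\ga e_{24}-\de e_{31},\quad y^-_{3,0}=\ga e_{13}-\de e_{42}.
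\end{equation}
These formulas define a representation of $\Y$. Indeed, \eqref{r1}, \eqref{r3} and \eqref{conj} are checked on each
matrix unit separately, \eqref{r4} and \eqref{r5} hold for weight reasons, and \eqref{r6} follows
from \eqref{foury}.

\begin{prop}\label{prop:pbw}
For any total ordering of the root elements, the ordered monomials of degree at most $d$, with no repeated odd factors, form a
basis of the $d$-th term of the filtration of $\Y$.
\end{prop}

\begin{proof}
We first show that the images of the root elements span a Lie superalgebra in $\gr\Y$.
Fix a sign and omit it. By \eqref{r3}, the bracket $[x_{i,r},x_{k,s}]$ in $\gr\Y$ depends only on $r+s$.
Hence $[x_{j,r},x_{j,s}]=0$ and $[x_{j,r},x_{2,s}]=y_{j,r+s}$. The bracket $[x_{j,r},y_{j,s}]$ is then
symmetric in $r,s$, so it vanishes by \eqref{r5}. The Jacobi identity and \eqref{r4} now give
\begin{gather*}
[x_{2,r},y_{j,s}]=-[y_{j,r+s},x_{2,0}]=0,\qquad [x_{1,r},y_{3,s}]=[x_{3,s},y_{1,r}]=z_{r+s},\\
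[x_{j,r},z_s]=0,\qquad [x_{2,r},z_s]=-p_{r+s}.
\end{gather*}
Thus the elements $x^\pm,y^\pm,z^\pm,p^\pm$ span the Lie superalgebra generated by the $x^\pm_{i,r}$.
By \eqref{r1} and \eqref{r2}, the sum of these two subalgebras and the span of the $h_{i,r}$ is stable under
the brackets with all generators. This proves the claim, and the spanning property follows.

The seventeen root elements of degree zero are linearly independent on the family \eqref{four}.
This is because the two odd root elements of a given weight are nonzero linear functions of $(\al,\be)$ and of $(\ga,\de)$,
respectively, while $h_{1,0}+2h_{2,0}+h_{3,0}$, $p_0^+$ and $p_0^-$ act as the scalars
$2\al\ga+1$, $\al\be$ and $-\ga\de$. Hence there is a direct sum $D(w)$ of the trivial module and finitely many modules
\eqref{four} with a common $w$, on which these elements are linearly independent modulo the identity operator.
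A root element $X_r$ acts on $D(w)$ as $w^rX_0$ plus terms of lower degree in $w$.

Suppose that a nontrivial linear combination of ordered monomials is zero. Let $d$ be the top degree and let $n$ be the
greatest length of the monomials of degree $d$ in this combination. Apply it to
$D(w_1)\ot\dots\ot D(w_n)$ and take the component of degree $d$ in the $w_i$. By \eqref{prim}, this keeps
the monomials of degree $d$ and replaces each $X_r$ by $\sum_iw_i^rX_0^{(i)}$. Now reduce each tensor factor $\End D(w_i)$
modulo the identity operator. The monomials of length less than $n$ vanish. The others become
super-symmetrizations of distinct ordered tensors in the linearly independent elements $w^rX_0$, so they are
linearly independent. This is a contradiction; cf. the argument for $\Y(\gl_{m|n})$ in \cite{g}.
\end{proof}

\section{Highest weight representations}\label{sec:hw}

Order $\ZZ^2$ lexicographically, comparing the first coordinates first. The positive root elements then
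have the weights $(2,0)$, $(0,2)$, $(1,1)$ and $(1,-1)$. Note that they include $x^-_{2,r}$
and $y^-_{3,r}$. We call a $\Y$-module a {\em highest weight representation} if it is generated by a nonzero vector $\xi$
such that $\Y_\nu\,\xi=0$ for all $\nu>0$ and
\[
h_i(u)\,\xi=\la_i(u)\,\xi,\qquad p^\pm(u)\,\xi=\mu^\pm(u)\,\xi
\]
for some series $\la_i(u)\in1+u^{-1}\CC[[u^{-1}]]$ and $\mu^\pm(u)\in u^{-1}\CC[[u^{-1}]]$.
The tuple $\la$ of these five series is the {\em highest weight}. It can be regarded as a character of the
subalgebra $\Ac$ generated by the $h_{i,r}$ and $p_r^\pm$, which is a polynomial algebra by Proposition~\ref{prop:pbw}.
We denote the weight of $\xi$ by $\om$.

\begin{prop}\label{prop:hw}
For every $\la$ there is a unique irreducible highest weight representation $L(\la)$.
Any nonzero vector of weight $\om-\nu$ in $L(\la)$ is taken to a nonzero multiple of $\xi$ by some monomial
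of weight $\nu$ in the positive root elements. Every finite-dimensional irreducible $\Y$-module is isomorphic to
$L(\la)$ for a unique $\la$.
\end{prop}

\begin{proof}
Order the root elements so that their weights weakly increase, and let $J$ be the span of the ordered monomials whose
last factor is positive. We claim that $J$ is the left ideal generated by all $\Y_\nu$ with $\nu>0$.
It is enough to show that $J$ contains every word in the root elements which has a terminal segment of positive weight.
This is clear for ordered monomials. Any other word contains two adjacent factors $XX'$ of weights
$\nu\geqslant\nu'$ which are out of order, or are equal and odd. We can replace $XX'$ by $\pm X'X$ (in the first case only)
plus a combination of root elements of the same degree and words of smaller degree, all of weight $\nu+\nu'$.
Each resulting word again has a terminal segment of positive weight. This only needs checking if the original
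segment begins with $X'$, so that its weight is $\nu'+\tau>0$. In that case $\nu+\tau>0$, and either $\tau>0$ or
$\nu+\nu'+\tau>0$. The claim follows by induction on the degree, the length and the number of inversions.

Thus $\Y/J$ is a $(\Y,\Ac)$-bimodule with no positive weights, and its component of weight zero is $\Ac$.
Hence $(\Y/J)\ot_\Ac\CC_\la$ is a universal highest weight module whose weight space of weight $\om$ is one-dimensional.
It has a unique irreducible quotient $L(\la)$.

If $\eta\ne0$ has weight $\om-\nu$, then some ordered monomial of weight $\nu$ does not annihilate $\eta$.
It has no negative factors, since $L(\la)$ has no weights above $\om$. This gives the second statement.
Finally, a finite-dimensional module is a sum of weight spaces by the representation theory of $\sll_2$, and the space of the greatest
weight contains an eigenvector for $\Ac$.
\end{proof}

\begin{remark}\label{rem:hw}
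(i) By the second statement, each weight multiplicity of $L(\la)$ is the rank of a matrix whose entries are polynomials in
the coefficients of $\la$. Hence $\dim L(\la)$ is lower semicontinuous under coefficientwise convergence.

(ii) The proposition and its proof also hold for the {\em second ordering} of $\ZZ^2$, where the second coordinates are compared
first. The positive root elements for this ordering have the weights $(2,0)$, $(0,2)$, $(1,1)$ and $(-1,1)$.
\qed
\end{remark}

\section{Odd reflections}\label{sec:or}

The two orderings differ in the sign of the odd root $(1,-1)$. The root elements of weights $(1,-1)$ and $(-1,1)$ give us
\[
E_{1,r}=-y^+_{1,r},\quad E_{2,r}=y^-_{3,r}\qquad\text{and}\qquad F_{1,r}=y^-_{1,r},\quad F_{2,r}=y^+_{3,r},
\]
respectively. Since $h_2(u)$ commutes with $x^\pm_{2,0}$, relations \eqref{shift} and \eqref{conj} imply
\begin{gather}
[T,E_{k,r}]=-E_{k,r+1},\qquad [T,F_{k,r}]=F_{k,r+1},\label{TEF}\\
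h_2(u)\,F_{k,r}\,h_2(u)^{-1}=\frac{u-t+1/2}{u-t-1/2}\;F_{k,r}.\label{hF}
\end{gather}

\begin{lem}\label{lem:cl}
The elements $E_{k,r}$ pairwise anticommute, and so do the $F_{k,r}$. The bracket $[E_{k,r},F_{l,s}]$ depends only on
$k,l$ and $r+s$, and it commutes with all the elements $E$ and $F$. On any $\Ac$-stable subspace of a module which is annihilated
by all $x^-_{2,r}$, we have
\begin{equation}\label{Sop}
\Big[\de_{kl}+\sum_{r\geqslant0}[E_{k,0},F_{l,r}]\,u^{-r-1}\Big]_{k,l=1}^2
=\begin{bmatrix}h_1(u)\,h_2(u+\hf)&-p^+(u)\\[0.2em] p^-(u)&h_3(u)\,h_2(u-\hf)\end{bmatrix}.
\end{equation}
\end{lem}

\begin{proof}
The operator $\ad x^\pm_{2,0}$ has square zero, so it takes $[x^\pm_{j,r},y^\pm_{j,s}]$ to $-[y^\pm_{j,r},y^\pm_{j,s}]$.
The first expression is skew-symmetric in $r,s$ by \eqref{r5} and the second is symmetric. Hence
$[y^\pm_{j,r},y^\pm_{j,s}]=0$. Next, write $a=a_{2j}$. For $j'\in\{1,3\}$ relations \eqref{r1} give
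\[
[y^+_{j,r},x^-_{j',s}]=\de_{jj'}\,[h_{j,r+s},x^+_{2,0}],\qquad [y^+_{j,r},x^-_{2,0}]=-a\,x^+_{j,r}.
\]
Therefore
\[
[y^+_{j,r},y^-_{j',s}]=\de_{jj'}\,K_{j,r+s},\qquad K_{j,r}=\big[[h_{j,r},x^+_{2,0}],x^-_{2,0}\big]+a\,h_{j,r}.
\]
The remaining brackets are given by \eqref{r6}.

The Jacobi identity shows that $K_{j,r}$ commutes with $y^\pm_{j',s}$ for
$j'\ne j$, and that
\[
[K_{j,r+m},y^\pm_{j,s}]+[K_{j,s+m},y^\pm_{j,r}]=0.
\]
Taking $r=s$ we get $[K_{j,n},y^\pm_{j,s}]=0$ for $n\geqslant s$, and then taking $m=0$ we get the same for all $n$ and $s$.

Finally, $[h_j(u),x^+_{2,0}]=a\,x^+_2(u-a/2)\,h_j(u)$ by \eqref{conj}. On the given subspace we thus have
\[
\sum_{r\geqslant0}K_{j,r}\,u^{-r-1}=a\,\big(h_2(u-a/2)-1\big)\,h_j(u)+a\,\big(h_j(u)-1\big)
=a\,\big(h_j(u)\,h_2(u-a/2)-1\big),
\]
which proves \eqref{Sop}.
\end{proof}

Let $S(u)$ be a rational $2\times2$ matrix with $S(\infty)=1$. Its {\em pole polynomial} $B_S(u)$ is the monic
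least common denominator of the entries of $S(u)$ and of $\det S(u)$. Its {\em zero polynomial} is
$A_S(u)=B_S(u)\det S(u)$. The common degree of these polynomials is the {\em McMillan degree} $\deg S$; see \cite{k}.

A {\em Clifford subspace} of a $\Y$-module will mean a nonzero subspace spanned by weight vectors, stable under
$T$ and all $E$ and $F$, on which the brackets $[E_{k,r},F_{l,s}]$ act as scalars. The left hand side of \eqref{Sop}
then defines a matrix $S(u)$ with entries in $\CC[[u^{-1}]]$. Submodules and composition factors of a Clifford subspace will refer to
the operators $E$ and $F$ and the weight grading. Put
\[
D_S=\CC[t]^2\big/\{v(t)\ |\ S(t)\,v(t)\in\CC[t]^2\},
\]
and for a vector $v(t)$ with components $\sum_sv_{l,s}\,t^s$ set $F_v=\sum_{l,s}v_{l,s}F_{l,s}$.

\begin{lem}\label{lem:fock}
Let $U$ be an irreducible subquotient of a Clifford subspace, containing a nonzero weight vector $\xi$ annihilated by all $E$.
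Then the map
\[
\Lambda(D_S)\to U,\qquad v_1\wedge\dots\wedge v_m\mapsto F_{v_1}\dots F_{v_m}\,\xi,
\]
is a well-defined isomorphism. The space $D_S$ is finite-dimensional if and only if $S(u)$ is rational. In this case
the characteristic polynomial of $t$ on $D_S$ is $B_S(u)$.
\end{lem}

\begin{proof}
The scalar $[E_{k,r},F_v]$ is the coefficient of $t^{-r-1}$ in the $k$-th component of $S(t)\,v(t)$. If $S(t)\,v(t)$ is
a polynomial, then $F_vU$ is a submodule which does not contain $\xi$, and so $F_v=0$ on $U$. Hence the map is well-defined and surjective.
The operators $E_{k,r}$ correspond to contractions with linear functions which separate the points of $D_S$, so the map is injective.

If a nonzero polynomial $q(t)$ annihilates $D_S$, then $q(t)\,S(t)$ is a polynomial matrix. Conversely, a rational matrix has the Smith form
$\diag(f_1/g_1,f_2/g_2)$ with respect to ${\rm GL}_2(\CC[t])$, where the fractions are reduced and $g_1,g_2$ are monic.
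Then $D_S\cong\CC[t]/(g_1)\oplus\CC[t]/(g_2)$ and $B_S=g_1g_2$.
\end{proof}

In particular, every composition factor of a finite-dimensional Clifford subspace has dimension $2^{\deg S}$, and its weights form
a string of length $\deg S+1$ with step $(1,-1)$.

Now take $V=L(\la)$. Let $V_\tp$ be the sum of its weight spaces of weights $\om-m\,(1,-1)$ with $m\geqslant0$. These are the weights
with the greatest sum of coordinates. The space $V_\tp$ is spanned by the products of the elements $F$ applied to $\xi$, and it
is annihilated by the root elements of weights $(2,0)$, $(0,2)$ and $(1,1)$. By Lemma~\ref{lem:cl} it is a Clifford subspace with
\begin{equation}\label{S}
S(u)=\begin{bmatrix}\la_1(u)\,\la_2(u+\hf)&-\mu^+(u)\\[0.2em] \mu^-(u)&\la_3(u)\,\la_2(u-\hf)\end{bmatrix}.
\end{equation}
It is irreducible by Proposition~\ref{prop:hw}, since a monomial of weight $m\,(1,-1)$ in the positive root elements can only involve the
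elements $E$. We can now give the transition rule between the two orderings.

\begin{prop}\label{prop:odd}
Suppose that the matrix \eqref{S} is rational. Put $Q(u)=B_S(u)$ and let $v_1,\dots,v_N$ be a basis of $D_S$. Then the vector
\[
\ze=F_{v_1}\dots F_{v_N}\,\xi\in L(\la)
\]
is nonzero and is a highest vector for the second ordering. Moreover,
\begin{equation}\label{odd}
\begin{gathered}
h_2(u)\,\ze=\la_2(u)\,\frac{Q(u+1/2)}{Q(u-1/2)}\,\ze,\\[0.3em]
h_1(u)\,\ze=\la_1(u)\,\frac{Q(u)}{Q(u+1)}\,\ze,\qquad h_3(u)\,\ze=\la_3(u)\,\frac{Q(u-1)}{Q(u)}\,\ze.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fock}, the vector $\ze$ is nonzero and is annihilated by all $F$. As it belongs to $V_\tp$, it is annihilated by
all root elements which are positive for the second ordering. By \eqref{hF}, the series $h_2(u)$ acts on the top exterior power of $D_S$ as
\[
\la_2(u)\,\det\Big(\frac{u-t+1/2}{u-t-1/2}\,\Big|\,D_S\Big)=\la_2(u)\,\frac{Q(u+1/2)}{Q(u-1/2)}.
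\]
The other two relations follow because the diagonal entries of \eqref{Sop} have the same eigenvalues on $\ze$ as on $\xi$.
\end{proof}

\begin{remark}
If $\mu^\pm(u)=0$, then $Q(u)$ is the product of the reduced denominators of the diagonal entries of $S(u)$, and
\eqref{odd} amounts to two commuting odd reflections of \cite{m:or}. In general $Q(u)$ also depends on cancellations in $\det S(u)$.
\qed
\end{remark}

\section{Finite-dimensional irreducible representations}\label{sec:fd}

To the matrix $S(u)$ of a Clifford subspace we associate its {\em transfer matrix}
\begin{equation}\label{H}
H(u)=\frac1{S_{22}(u)}\begin{bmatrix}\det S(u)&S_{12}(u)\\-S_{21}(u)&1\end{bmatrix}.
\end{equation}
It is characterized by the property
\begin{equation}\label{pivot}
\begin{bmatrix}g_1\\g_2\end{bmatrix}=S\begin{bmatrix}f_1\\f_2\end{bmatrix}
\quad\Longleftrightarrow\quad
\begin{bmatrix}g_1\\f_2\end{bmatrix}=H\begin{bmatrix}f_1\\g_2\end{bmatrix},
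\end{equation}
so that $S\mapsto H$ is an involution on the set of matrix series with constant term $1$.
We have $\det H=S_{11}/S_{22}$. Hence the six functions $1,H_{kl},\det H$ are obtained from the six functions $1,S_{kl},\det S$
by dividing by $S_{22}$, up to order and signs. In the rational case this gives
\begin{equation}\label{AB}
B_H(u)=B_S(u)\,S_{22}(u),\qquad A_H(u)=B_S(u)\,S_{11}(u),\qquad \deg H=\deg S.
\end{equation}
By the transfer matrix of $L(\la)$ we mean the one associated with \eqref{S}. The map $\la\mapsto(H(u),\la_3(u))$ is a bijection from
the set of highest weights onto the set of pairs formed by a matrix series and a scalar series with constant terms $1$.

\begin{thm}\label{thm:class}
The representation $L(\la)$ is finite-dimensional if and only if its transfer matrix $H(u)$ is rational and there exist
monic polynomials $P_1(u)$ and $P_3(u)$ such that $\la_3(u)=P_3(u-1)/P_3(u)$ and
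\begin{equation}\label{adm}
\frac{A_H(u)}{B_H(u+1)}=\frac{P_1(u+1)\,P_3(u+1)}{P_1(u)\,P_3(u)}.
\end{equation}
Hence the isomorphism classes of finite-dimensional irreducible representations of $\Y(\g)$ correspond bijectively to the triples
$(H,P_1,P_3)$ satisfying \eqref{adm}, where $H(u)$ is a rational $2\times2$ matrix with $H(\infty)=1$ and the polynomials are monic.
\end{thm}

\begin{proof}
Set $V=L(\la)$. By Lemma~\ref{lem:fock}, its weight space of weight $\om-(1,-1)$ is finite-dimensional if and only if $H(u)$
is rational. So we may assume that $H(u)$ is rational, and then Proposition~\ref{prop:odd} provides the vector $\ze$.
By \eqref{S}, \eqref{odd} and \eqref{AB},
\[
h_1(u)\,\ze=\frac{A_H(u)}{B_H(u+1)}\,\la_3(u+1)\,\ze.
\]
The conditions of the theorem therefore say that the eigenvalues of $h_1(u)$ on $\ze$ and of $h_3(u)$ on $\xi$ have the form \eqref{sl2}.

Let $V^{(3)}$ be the cyclic span of $\xi$ over the generators with $i=3$, and let $V^{(1)}$ be the cyclic span of $\ze$ over the generators with $i=1$.
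A monomial of weight $m\,(0,2)$ in the positive root elements can only involve the $x^+_{3,r}$. So $V^{(3)}$ is an irreducible highest weight
module over $\Y(\sll_2)$ by Proposition~\ref{prop:hw}. The same holds for $V^{(1)}$ by Remark~\ref{rem:hw}\,(ii).
Thus the conditions hold if and only if $V^{(1)}$ and $V^{(3)}$ are finite-dimensional. In particular, they are necessary.

Suppose now that they hold. We show first that $V$ has finitely many weights. The operators $\ad x^\pm_{j,0}$ preserve the filtration of $\Y$
and are nilpotent on the span of the root elements in $\gr\Y$. Hence they are locally nilpotent on $\gr\Y$, and so on $\Y$.
The elements $x^\pm_{3,0}$ act nilpotently on $\xi$, the elements $x^\pm_{1,0}$ act nilpotently on $\ze$, and $V=\Y\xi=\Y\ze$.
Therefore all four elements are locally nilpotent on $V$. It follows that the weights of $V$ lie in $\ZZ^2$ and form a set stable under
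the sign changes of the coordinates. Since the sum of the coordinates is bounded above, this set is finite.

It remains to show that the weight spaces are finite-dimensional. Filter $V$ by applying the filtration of $\Y$ to $\xi$, and let $\bar\xi$ be
the image of $\xi$ in the $\gr\Y$-module $\gr V$. The spaces of weights $\om-(0,2)$ and $\om-(1,-1)$ are finite-dimensional. So there is $n$ such that
$x^-_{3,r}$, $y^-_{1,r}$ and $y^+_{3,r}$ annihilate $\bar\xi$ for all $r\geqslant n$. In $\gr\Y$ we have
\[
[x^-_{3,r},y^+_{3,s}]=-x^+_{2,r+s},\qquad[x^-_{3,r},y^-_{1,s}]=z^-_{r+s},\qquad[y^-_{1,r},x^+_{2,s}]=-x^-_{1,r+s}.
\]
Hence all negative root elements of degree at least $3n$ annihilate $\bar\xi$. Placing them last among the negative elements in
Proposition~\ref{prop:pbw}, we see that $\gr V$ is spanned by monomials in finitely many negative root elements applied to $\bar\xi$.
Only finitely many of these monomials have a given weight.
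\end{proof}

We will write $L(H,P_1,P_3)$ for the module corresponding to a triple. It is determined by $H$ and either of the two polynomials.
If $N=\deg H$, then $\dim V_\tp=2^N$, and the weights of $\xi$ and $\ze$ are
\begin{equation}\label{wts}
(N+\deg P_1,\ \deg P_3)\qquad\text{and}\qquad(\deg P_1,\ N+\deg P_3).
\end{equation}

\begin{example}\label{ex:four}
Let $W$ be the module \eqref{four}. It is irreducible, with $\xi=e_1$ and $\ze$ proportional to $e_3$.
The vectors $e_1,e_3$ span $W_\tp$, and $e_4,e_2$ span another Clifford subspace $W_\bt$. By \eqref{foury}, their matrices $S(u)$ are
\[
1+\frac1{u-w}\begin{bmatrix}\be\de&-\al\be\\-\ga\de&\al\ga\end{bmatrix}\qquad\text{and}\qquad
1+\frac1{u-w}\begin{bmatrix}\al\ga&-\al\be\\-\ga\de&\be\de\end{bmatrix}.
\]
The respective transfer matrices are $G(u)$ and $\dfrac{u-b}{u-b+1}\,G(u)$, where
\begin{equation}\label{G}
G(u)=1+\frac{\Pi}{u-b},\qquad b=w-\al\ga,\qquad\Pi=\begin{bmatrix}\be\de&-\al\be\\\ga\de&-\al\ga\end{bmatrix}.
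\end{equation}
Here $\Pi$ runs over all idempotents of rank one. We will write $W=W(b,\Pi)=L(G,1,1)$.
Conversely, let a finite-dimensional irreducible module have $\om=(1,0)$. Then \eqref{adm} and \eqref{wts} force $\deg H=1$ and $P_1=P_3=1$.
So $H(u)=1+\Pi\,(u-b)^{-1}$ with $\det H(u)=(u-b+1)/(u-b)$, and the module is one of the $W(b,\Pi)$.
\qed
\end{example}

\begin{example}
For $H(u)=1+n\,\Pi\,(u-b)^{-1}$ with a positive integer $n$, condition \eqref{adm} reads
$P_1(u)\,P_3(u)=(u-b+1)\dots(u-b+n-1)$. Hence exactly $2^{n-1}$ finite-dimensional irreducible representations share this transfer matrix.
\qed
\end{example}

\section{Tensor products}\label{sec:tp}

The reason for passing from $S(u)$ to $H(u)$ is the following property.

\begin{prop}\label{prop:prod}
Let $U\subset V$ and $U'\subset V'$ be Clifford subspaces with transfer matrices $H(u)$ and $H'(u)$, and suppose that $x^+_{1,0}$ and $x^+_{3,0}$
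annihilate $U'$. Then $U\ot U'$ is a Clifford subspace of $V\ot V'$ with the transfer matrix $H(u)\,H'(u)$.
\end{prop}

\begin{proof}
Write $X$ for $X\ot1$ and $X'$ for $1\ot X$. By \eqref{DeT}, the element $T$ acts on $U\ot U'$, up to an additive constant, as
\[
T''=T+T'+F_{1,0}\,E'_{1,0}+F'_{2,0}\,E_{2,0}.
\]
The operator $\ad T''$ preserves the span of all $F$ and $F'$, and the span of all $E$ and $E'$. By \eqref{TEF}, these spans contain the operators
$\De(F_{l,r})$ and $\De(E_{k,r})$, respectively. Hence their brackets are scalars and $U\ot U'$ is a Clifford subspace. Denote its matrix by $S''(u)$.

Given $f\in\CC^2$, let $m,m'\in\CC[[u^{-1}]]^2$ be the solution of the system
\[
m'_1=f_1,\qquad m_2=f_2,\qquad m_1=(S'm')_1,\qquad m'_2=(Sm)_2,
\]
which exists because $S$ and $S'$ have constant term $1$. Set
\[
X=\sum_{l,r}\big(m_l\,F_{l,r}+m'_l\,F'_{l,r}\big)\,u^{-r-1}.
\]
Then
\begin{align*}
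(u-\ad T'')\,X&=\sum_l\big(m_l\,F_{l,0}+m'_l\,F'_{l,0}\big)-(S'm'-m')_1\,F_{1,0}-(Sm-m)_2\,F'_{2,0}\\
&=\sum_lf_l\,\De(F_{l,0}),
\end{align*}
so that $X=\sum_{l,r}f_l\,\De(F_{l,r})\,u^{-r-1}$. Taking the brackets with $\De(E_{k,0})$, we find that the vector $g=S''f$
equals $f+(Sm-m)+(S'm'-m')$. That is, $g_1=(Sm)_1$ and $g_2=(S'm')_2$. Now \eqref{pivot} gives
\[
\begin{bmatrix}g_1\\f_2\end{bmatrix}=H\begin{bmatrix}m_1\\m'_2\end{bmatrix}=HH'\begin{bmatrix}f_1\\g_2\end{bmatrix},
\]
as required.
\end{proof}

\begin{cor}\label{cor:prod}
The module $L(H,P_1,P_3)\ot L(H',P'_1,P'_3)$ has a composition factor of the form $L(HH',\,\cdot\,,P_3P'_3)$, which contains
the image of $\xi\ot\xi'$. It also has a composition factor of the form $L(HH',P_1P'_1,\,\cdot\,)$.
\end{cor}

\begin{proof}
The vectors $\xi\ot\xi'$ and $\ze\ot\ze'$ span the spaces of greatest weight for the two orderings. So they are highest vectors, and by
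Proposition~\ref{prop:prod} the irreducible quotients of their cyclic spans have the transfer matrix $HH'$. We need to show that the eigenvalues of $h_3(u)$ on
$\xi$ and of $h_1(u)$ on $\ze$ are multiplicative.

Let $\tau$ be the eigenvalue of $T$ on $\xi$, and let $\theta$ be the operator $\tau-T$ on the space of weight $\om-(0,2)$. Regard $x^\pm=x^\pm_{3,0}$
as maps between this space and $\CC\,\xi$. By \eqref{shift} we have $x^-_{3,r}\,\xi=\theta^rx^-\xi$, and so $\la_3(u)=1+x^+(u-\theta)^{-1}x^-$.
The corresponding weight space of the tensor product is the direct sum of those of the factors. By \eqref{DeT}, the three maps for the tensor product are
\[
\begin{bmatrix}x^+&x'^{+}\end{bmatrix},\qquad\begin{bmatrix}\theta&x^-x'^{+}\\0&\theta'\end{bmatrix},\qquad
\begin{bmatrix}x^-\\x'^{-}\end{bmatrix}.
\]
Indeed, the terms of \eqref{DeT} involving $x^\pm_{1,0}$ or $y^\pm_{j,0}$ vanish here, since each of them raises the first coordinate of the weight in one factor.
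The same formula now gives the eigenvalue $\la_3(u)\,\la'_3(u)$. For $\ze$ the argument is the same, with
$x^\pm=x^\pm_{1,0}$, $\theta=T-\tau$ and the two coordinates interchanged.
\end{proof}

\begin{lem}\label{lem:cyc}
Let $V=L(H,1,1)$ with $\deg H=N$, and let $W=W(b,\Pi)$ have the transfer matrix $G(u)$. If
\[
\deg\,(GH)=N+1\qquad\text{and}\qquad\deg\Big(\frac{u-b}{u-b+1}\,GH\Big)\geqslant N,
\]
then the module $W\ot V$ is generated by $e_1\ot\xi$.
\end{lem}

\begin{proof}
Let $K$ be the submodule generated by this vector. The Clifford subspace $W_\tp\ot V_\tp$ has dimension $2^{N+1}$. By Proposition~\ref{prop:prod},
Lemma~\ref{lem:fock} and the first assumption it is irreducible, so it lies in $K$. By \eqref{wts} we have
$x^-_{3,0}\,\xi=0$ and $x^-_{1,0}\,\ze=0$. Applying these two generators to $e_3\ot\xi$ and $e_1\ot\ze$, we find that $K$ contains
$e_4\ot\xi$ and $e_2\ot\ze$.

These two vectors belong to the Clifford subspace $U=W_\bt\ot V_\tp$, and their weights are the two ends of its string of $N+2$ weights.
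By Example~\ref{ex:four} and the second assumption, either $U$ is irreducible, or it has exactly two composition factors, each with a string of $N+1$ weights.
In both cases no proper submodule of $U$ contains both vectors. Thus $U\subset K$, and so $W\ot V_\tp\subset K$.

The space $\{\eta\in V\ |\ W\ot\eta\subset K\}$ is stable under the generators of degree zero, as they are primitive. By \eqref{DeT} it is then
also stable under $T$. Being a nonzero submodule, it coincides with $V$.
\end{proof}

\begin{cor}\label{cor:dual}
The dual module $W(b,\Pi)^*$ is isomorphic to $W(b,1-\Pi)$.
\end{cor}

\begin{proof}
Put $W=W(b,\Pi)$. By Example~\ref{ex:four}, $W^*\cong W(b',\Pi')$ for some $b'$ and $\Pi'$. The entries of $\Pi-\hf$ are the eigenvalues of the primitive
elements $\pm\hf(h_{1,0}+2h_{2,0}+h_{3,0})$ and $-p^\pm_0$. They change sign in the dual module, so $\Pi'=1-\Pi$.
The product of the two transfer matrices is then conjugate to
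\[
\diag\Big(\frac{u-b+1}{u-b},\ \frac{u-b'+1}{u-b'}\Big)
\]
and has degree $2$. The module $W^*\ot W$ has a trivial quotient, so it is not generated by its vector of weight $(2,0)$. By
Lemma~\ref{lem:cyc}, the displayed matrix multiplied by $(u-b')/(u-b'+1)$ must have degree $0$. This forces $b'=b$.
\end{proof}

We will need to divide a transfer matrix by a factor \eqref{G}. Fix $c\in\CC$ and let $\Oc$ be the ring of rational functions regular at $c$.
The Smith form over $\Oc$ shows that the multiplicities of $c$ as a root of $B_H(u)$ and of $A_H(u)$ are, respectively,
\[
\dim\,(\Oc^2+H\Oc^2)/\Oc^2\qquad\text{and}\qquad\dim\,\Oc^2/(\Oc^2\cap H\Oc^2).
\]
Call a line $\ell\subset\CC^2$ a {\em pole direction} of $H$ at $c$ if $(u-c)^{-1}\ell\subset\Oc^2+H\Oc^2$. Call it a {\em zero direction} if $v(c)\in\ell$ for all
$v\in\Oc^2\cap H\Oc^2$. Such directions exist exactly when $B_H(c)=0$ and $A_H(c)=0$, respectively.

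\begin{lem}\label{lem:div}
Let $G(u)=1+\Pi\,(u-b)^{-1}$, where $\im\Pi$ is a pole direction of $H$ at $b$, and put $H'=G^{-1}H$. If $\ker\Pi$ is a zero direction of $H$ at $b-1$, then
\begin{equation}\label{div1}
B_{H'}(u)=\frac{B_H(u)}{u-b},\qquad A_{H'}(u)=\frac{A_H(u)}{u-b+1}.
\end{equation}
Otherwise
\begin{equation}\label{div2}
B_{H'}(u)=\frac{u-b+1}{u-b}\,B_H(u),\qquad A_{H'}(u)=A_H(u).
\end{equation}
\end{lem}

\begin{proof}
The multiplicities for $H'$ are found by comparing $H\Oc^2$ with $G\Oc^2$ in place of $\Oc^2$. Nothing changes at $c\ne b,b-1$.
Since $\det G(u)=(u-b+1)/(u-b)$, it suffices to find one of the two multiplicities at each of the remaining points.

At $c=b$ we have $G\Oc^2=\Oc^2+(u-b)^{-1}\im\Pi$, which lies in $\Oc^2+H\Oc^2$. So the multiplicity of the pole drops by one.
At $c=b-1$ the lattice $G\Oc^2=\{v\in\Oc^2\ |\ v(c)\in\ker\Pi\}$ has codimension one in $\Oc^2$. If it contains $\Oc^2\cap H\Oc^2$, then the multiplicity of the
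zero drops by one. Otherwise these two lattices together span $\Oc^2$, and the multiplicity is unchanged.
\end{proof}

\begin{thm}\label{thm:gen}
Every finite-dimensional irreducible representation $V=L(H,P_1,P_3)$ of $\Y(\g)$ is a subquotient of a tensor product of four-dimensional modules $W(b,\Pi)$.
Moreover, $\dim V\leqslant4^d$, where $d=\deg H+\deg P_1+\deg P_3$.
\end{thm}

\begin{proof}
We use induction on $d$. For $d=0$ the module is trivial and is a quotient of $W^*\ot W$. For $d>0$ both claims follow if $V$ is a subquotient of
$W(b,\Pi)\ot V'$, where $V'$ is irreducible with the parameter $d-1$.

Suppose first that $R=P_1P_3\ne1$. Choose $b$ with $R(b-1)=0$ and $R(b)\ne0$. Since $A_H(u)\,R(u)=B_H(u+1)\,R(u+1)$, we have $B_H(b)=0$.
Take any $\Pi$ whose image is a pole direction at $b$ and apply Lemma~\ref{lem:div}. In the case \eqref{div1}, the triple $(H',P_1,P_3)$ satisfies
\eqref{adm}. In the case \eqref{div2}, it does so after we remove the factor $u-b+1$ from one of the two polynomials. Let $V'$ be the corresponding module.
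At least one polynomial is unchanged, so $V$ is a composition factor of $W(b,\Pi)\ot V'$ by Corollary~\ref{cor:prod}.

Now let $R=1$, so that $A_H(u)=B_H(u+1)$. Take a root $b$ of $B_H(u)$. There is a pole direction $\ell$ at $b$ and a zero direction $\ell'$ at $b-1$.
If $\ell\ne\ell'$, then we take $\Pi$ with the image $\ell$ and the kernel $\ell'$, and conclude by \eqref{div1} as before.

It remains to treat the case $\ell=\ell'$. Choose an idempotent $\Pi_0$ of rank one whose image and kernel differ from $\ell$. For $s\in\CC$ of large modulus, define an
idempotent $\Pi_s$ by
\[
\ker\Pi_s=H(s)^{-1}\ker\Pi_0,\qquad\im\Pi_s=H(s-1)^{-1}\im\Pi_0,
\]
and set
\[
G_0(u)=1+\frac{\Pi_0}{u-s},\qquad G_s(u)=1+\frac{\Pi_s}{u-s},\qquad H_s=G_0\,H\,G_s^{-1}.
\]
We have $G_s(u)^{-1}=1-\Pi_s\,(u-s+1)^{-1}$. So the residues of $H_s(u)$ at $s$ and $s-1$ are $\Pi_0\,H(s)\,(1-\Pi_s)$ and $-(1-\Pi_0)\,H(s-1)\,\Pi_s$, and both vanish.
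As $\det H_s=\det H$, the matrix $H_s$ is invertible at these two points, and it has the same pole and zero polynomials as $H$.
It has the pole direction $G_0(b)\,\ell$ at $b$ and the zero direction $G_0(b-1)\,\ell$ at $b-1$. These lines are distinct by the choice of $\Pi_0$.
Hence the theorem holds for $L(H_s,1,1)$ by the previous case.

As $s\to\infty$, the polynomial matrix $B_H(u)\,H_s(u)$ has bounded degree and tends to $B_H(u)\,H(u)$. So $\dim V\leqslant4^d$ by Remark~\ref{rem:hw}\,(i).
Furthermore, $H(u)$ is regular and invertible at $s$ and $s-1$, so both degrees in Lemma~\ref{lem:cyc} for the module $W(s,\Pi_0)\ot V$ equal $\deg H+1$.
This module therefore has the quotient $L=L(G_0H,1,1)$. By Corollary~\ref{cor:dual} and adjunction, $V$ embeds into $W(s,1-\Pi_0)\ot L$.
Finally, $G_0H=H_sG_s$, so that $L$ is a subquotient of $L(H_s,1,1)\ot W(s,\Pi_s)$ by Corollary~\ref{cor:prod}.
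\end{proof}

We can now decide when a tensor product of four-dimensional modules is irreducible.

\begin{thm}\label{thm:crit}
Let $b_1,\dots,b_n\in\CC$, let $\Pi_1,\dots,\Pi_n$ be idempotents of rank one, and set
\[
M(u)=(u-b_1+\Pi_1)\dots(u-b_n+\Pi_n).
\]
The module $V=W(b_1,\Pi_1)\ot\dots\ot W(b_n,\Pi_n)$ is reducible if and only if for some $b\in\{b_1,\dots,b_n\}$ one of the following conditions holds:
\begin{enumerate}
\item $M(b)=0$ and $b+1\in\{b_1,\dots,b_n\}$;
\item $M(b)=0$ and $M(b-1)=0$.
\end{enumerate}
Two irreducible tensor products of this form are isomorphic if and only if they have the same matrix $M(u)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:prod}, the tensor product of the top spaces of the factors has the transfer matrix $H(u)=M(u)/\prod_i(u-b_i)$.
Let $n_c$ be the number of indices $i$ with $b_i=c$, and let $\nu_c$ be the least order of vanishing of the entries of $M(u)$ at $c$.
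Since $\det M(u)=\prod_i(u-b_i)(u-b_i+1)$, the multiplicity of $c$ in $B_H(u)$ is
\[
\max\,\{0,\ n_c-\nu_c,\ n_c-n_{c+1}\}.
\]
Hence $\deg H\leqslant n$, and the inequality is strict exactly when Condition~1 holds for some $b$. In that case $V$ is reducible, since
the top space of an irreducible module with this transfer matrix has dimension less than $2^n$.

From now on let $\deg H=n$. Then $A_H(u)=B_H(u+1)$, and $L(H,1,1)$ is a composition factor of $V$. This proves the last claim of the theorem, as $M=B_HH$.
For $b\in\{b_1,\dots,b_n\}$ put
\[
H_b(u)=\frac{u-b}{u-b+1}\,H(u).
\]
The multiplicities of $b$ and $b-1$ in its pole polynomial are
\begin{equation}\label{mult}
\max\,\{0,\ n_b-1-\nu_b,\ n_b-2-n_{b+1}\},\qquad
\max\,\{0,\ n_{b-1}+1-\nu_{b-1},\ n_{b-1}+2-n_b\}.
\end{equation}
They are at least $n_b-2$ and $n_{b-1}$, respectively.

Suppose that Condition~2 holds for $b$. As Condition~1 fails for all points, we have $n_{b+1}=n_{b-1}=0$. Also $n_b\geqslant2$, since $\det M(u)$ has a multiple root at $b$.
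The numbers \eqref{mult} are then $n_b-2$ and $0$. So $\deg H_b=n-2$ and the triple $(H_b,1,1)$ satisfies \eqref{adm}.
Let $L_0$ be the module whose transfer matrix is the scalar matrix $(u-b+1)/(u-b)$, with $P_1=P_3=1$. By Corollaries~\ref{cor:prod} and \ref{cor:dual}, it is a
composition factor of the reducible module $W(b,\Pi)^*\ot W(b,\Pi)$, so $\dim L_0<16$. Since $L(H,1,1)$ is a subquotient of
$L_0\ot L(H_b,1,1)$, Theorem~\ref{thm:gen} gives $\dim L(H,1,1)<16\cdot4^{n-2}$. Thus $V$ is reducible.

Finally, suppose that neither condition holds for any $b$, and use induction on $n$. The assumption passes to the product of the last $n-1$ factors, because
its matrix is a right divisor of $M(u)$. So this product is irreducible, of the form $L(H',1,1)$ with $\deg H'=n-1$. For $b=b_1$ we have $\nu_b=0$ or $\nu_{b-1}=0$,
and \eqref{mult} gives $\deg H_b\geqslant n-1$. By Lemma~\ref{lem:cyc}, $V$ is generated by its one-dimensional space of weight $(n,0)$.

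By Corollary~\ref{cor:dual},
\[
V^*\cong W(b_n,1-\Pi_n)\ot\dots\ot W(b_1,1-\Pi_1).
\]
The matrix of this product is the adjugate of $M(u)$, which vanishes at the same points as $M(u)$. Hence $V^*$ is also generated by its space of weight $(n,0)$.
If $K$ is a nonzero submodule of $V$, then its annihilator in $V^*$ does not contain this space. So $K$ has the weight $(-n,0)$. Then it also has the weight $(n,0)$, and $K=V$.
\end{proof}

\begin{example}
Let $n=2$, $b_1=b_2=0$ and $\Pi_1\Pi_2=0$. Then $M(0)=0$ and $M(-1)=1-\Pi_1-\Pi_2$, so the product is irreducible unless $\Pi_2=1-\Pi_1$.
In the irreducible case the matrix $\Pi_1+\Pi_2-1$ of the central charges of $\g$ is nonzero and nilpotent. This agrees with \cite{mm}, where the least dimension of a
$\g$-module with such central charges was found to be $16$.
\qed
\end{example}

We finish with the two consequences mentioned in the Introduction.

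\begin{cor}
There exist three four-dimensional modules such that the tensor product of any two of them, in either order, is irreducible, while the product of all three is reducible.
The Grothendieck ring of finite-dimensional $\Y(\g)$-modules contains a free associative ring on two generators.
\end{cor}

\begin{proof}
Take $b_1=1$, $b_2\notin\ZZ$ and $b_3=0$. Choose the idempotents so that $\im\Pi_3$ is not an eigenspace of $\Pi_2$, while
$\im\Pi_1=(\Pi_2-b_2)\im\Pi_3$ and $\ker\Pi_1\ne\ker\Pi_3$. Then $M(0)=(\Pi_1-1)(\Pi_2-b_2)\,\Pi_3=0$, so the triple product is reducible.
For a product of two of the factors, the matrix can vanish only at a multiple root of its determinant. This leaves the values $(\Pi_1-1)\,\Pi_3$ and
$\Pi_3\,(\Pi_1-1)$ at $u=0$, and both are nonzero.

For the second claim take idempotents $\Pi$ and $\Pi'$ with different images such that $\Pi\,\Pi'\ne0$ and $\Pi'\,\Pi\ne0$. For any tensor product of copies of $W(0,\Pi)$ and
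$W(0,\Pi')$ we have $M(0)\ne0$, so the product is irreducible. The image of $M(0)$ determines the first factor, and by induction $M(u)$ determines all of them.
Hence distinct words in the two modules give non-isomorphic irreducible representations.
\end{proof}

\end{document}
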